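\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tinf}{\mathcal T_\infty}
\newcommand{\pc}{p_{\mathsf c}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}

\title[Reversed monotonicity on wired trees]{The $q<1$ Random-Cluster Model on Wired Trees: Uniqueness by Reversed Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

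\begin{document}

\begin{abstract}
Park proved that the supercritical random-cluster model with $0<q<1$ has exactly one wired DLR measure on the $\Delta$-regular tree, the limit of the all-wired measures on balls. We give a short proof that treats all $p\in(0,1)$ at once. An elementary induction shows that wiring more vertices of a finite tree makes the measure stochastically smaller. This comparison squeezes the all-wired measures onto any given DLR measure, so there is at most one. Existence follows by reweighting the clusters of Bernoulli percolation. The phase diagram and Park's negative-dependence results are recovered in a few further lines.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite graph $G=(V,E)$ and parameters $p\in(0,1)$ and $q>0$, the random-cluster measure of Fortuin and Kasteleyn~\cite{FK,Grimmett} is the law on $\{0,1\}^E$ defined by
\[
    \mu_G(\omega)\propto p^{|\omega|}(1-p)^{|E|-|\omega|}q^{\kappa(\omega)}.
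\]
Here $|\omega|$ counts open edges and $\kappa(\omega)$ counts clusters, that is, components of the open subgraph. When $q\ge1$, wiring boundary vertices together increases the measure stochastically, and much of the infinite-volume theory is built on this fact. When $q<1$, the conjectured negative association of the model would reverse the order, as happens for uniform spanning trees~\cite[Chapter~10]{LP}. On general graphs there are partial results in this direction, such as the negative correlation of adjacent edges proved by Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC}.

H\"aggstr\"om~\cite{Haggstrom} began the study of the model on a regular tree with all infinite clusters wired together. For $q\ge1$, uniqueness at large $p$ is due to Jonasson~\cite{Jonasson} and to Grimmett and Janson~\cite{GJ}. Blanca, Gheissari, Park and Zhang~\cite{BGPZ} extended it down to the threshold that H\"aggstr\"om had conjectured. For every $q>0$, the existence of the all-wired limit, its DLR property, and uniqueness in the absence of percolation are treated in~\cite[Chapter~10]{Grimmett}. Park~\cite[Theorem~5.5]{Park} settled the remaining case $q<1$, $p>\pc$, where
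\[
    d:=\Delta-1,\qquad
    \widehat p:=\frac{p}{p+q(1-p)},\qquad
    \pc:=\frac{q}{d+q-1},
\]
so that $p>\pc$ means $d\widehat p>1$. We give a new proof of that theorem, with no restriction on $p$.

\begin{theorem*}[Wired-DLR uniqueness, informal]
For $0<q<1$, $\Delta\ge3$ and $p\in(0,1)$, the all-wired measures on balls of the $\Delta$-regular tree converge locally. Their limit is a wired DLR measure, and it is the only one.
\end{theorem*}

The precise statement is Theorem~\ref{thm:main}. Park's proof follows the plan of~\cite{BGPZ}. It classifies the fixed points of a message recursion, proves amplification and contraction estimates, and deduces spatial mixing for boundaries with a positive density of wired leaves. A randomized exploration then shows that every DLR measure induces such a boundary. The DLR property of the limit is quoted from~\cite{Grimmett}.

We use none of these steps. The only tool for uniqueness is Lemma~\ref{lem:monotone}: on a finite tree, enlarging the wired set decreases the measure. It implies that the all-wired measure on a large ball lies below any DLR measure $\nu$. The all-wired measure therefore induces less wiring on a fixed inner ball. By the same lemma it then lies \emph{above} $\nu$ on the inner ball, up to an error that vanishes by bounded convergence. The argument is qualitative, and does not give the exponential mixing rate of~\cite[Theorem~4.2]{Park}.

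The closest earlier form of Lemma~\ref{lem:monotone} is~\cite[Lemma~6.3]{Park}, which compares the laws of a series--parallel network given that its terminals are, or are not, connected. Our lemma could be deduced from that one, which Park applies only to negative dependence; we prove it directly. Easo~\cite[Corollary~1.2]{Easo} has a related domination for the wired arboreal gas. Approximating connections to infinity by connections to a distant sphere is a standard device for $q\ge1$; see~\cite[Section~6]{GJ}. Our existence proof is a variant of the branching constructions that originate in~\cite{Haggstrom} and appear, for the arboreal gas, in~\cite{Easo,RX}. What is new is the observation that the reversed order alone forces uniqueness. The one result we quote is the extinction criterion for Galton--Watson processes, and only for existence and the location of $\pc$.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:monotone} proves the comparison. Section~\ref{sec:unique} contains the main theorem and the phase diagram. Section~\ref{sec:negative}, which the main theorem does not need, rederives the negative-dependence results of~\cite{Park}.

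\section{Preliminaries}\label{sec:prelim}

Throughout, $0<q<1$, $p\in(0,1)$ and $\Delta\ge3$. In particular $p<\widehat p$. We write $\mu(F)$ for an expectation, and $\mu\preceq\nu$ when $\mu(F)\le\nu(F)$ for all increasing $F$. Subtrees are connected, paths are self-avoiding and may have length zero, and $\omega_S$ is the restriction of $\omega$ to the edges of $S$.

\subsection{Finite trees with a wired set}

Let $T$ be a finite tree and let $W\subseteq V(T)$ be any set of vertices, not necessarily leaves. Denote by $\mu_T^W$ the random-cluster measure on $T$ with the vertices of $W$ identified. Let $k_W(\omega)$ be the number of clusters of $\omega$ in $T$ that meet $W$. After the identification there are $|V(T)|-|\omega|-k_W(\omega)+\one_{\{W\ne\varnothing\}}$ clusters, so
\begin{equation}\label{eq:weight}
    \mu_T^W(\omega)\propto\lambda^{|\omega|}q^{-k_W(\omega)},
    \qquad
    \lambda:=\frac{p}{q(1-p)}=\frac{\widehat p}{1-\widehat p}.
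\end{equation}

\begin{fact}[Domain Markov property]\label{fact:markov}
Let $S$ be a subtree of $T$. Under $\mu_T^W$, given the edges outside $S$, the law of $\omega_S$ is $\mu_S^U$, where $U$ is the set of vertices of $S$ joined to $W$ by an open path with no edge in $S$. If $S$ is a single edge, this law is $\Ber(p)$ when both endpoints lie in $U$, and $\Ber(\widehat p)$ otherwise.
\end{fact}

\begin{proof}
No path outside $S$ joins two distinct vertices of $S$. Hence $k_W(\omega)-k_U(\omega_S)$ is the number of clusters that meet $W$ but not $S$, which does not depend on $\omega_S$. Both claims now follow from~\eqref{eq:weight}.
\end{proof}

\subsection{The wired DLR condition}

Let $\Tinf$ be the $\Delta$-regular tree with root $\rho$. Write $B_n$ and $\partial B_n$ for the ball and the sphere of radius $n$ about $\rho$. The all-wired measure is $\mu_n:=\mu_{B_n}^{\partial B_n}$. We say that $\mu_n\to\nu$ \emph{locally} if $\mu_n(F)\to\nu(F)$ for every function $F$ of finitely many edges.

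For a finite subtree $T\subset\Tinf$ and $\omega\in\{0,1\}^{E(\Tinf)}$, let $W_T(\omega)$ be the set of vertices of $T$ from which there is an infinite open path with no edge in $T$.

\begin{definition}\label{def:dlr}
A probability measure $\nu$ on $\{0,1\}^{E(\Tinf)}$ is a \emph{wired DLR measure} if, for every finite subtree $T$, the conditional law of $\omega_T$ given the edges outside $T$ is almost surely $\mu_T^{W_T(\omega)}$.
\end{definition}

This agrees with~\cite[Definition~2.3]{Park}, because the exterior of $T$ can link two vertices of $T$ only through infinity.

\section{Reversed monotonicity in the wired set}\label{sec:monotone}

The comparison is proved by cutting the tree in two, at a place where one of the two measures is a product.

\begin{lemma}\label{lem:monotone}
If $T$ is a finite tree and $W\subseteq W'\subseteq V(T)$, then $\mu_T^{W'}\preceq\mu_T^W$.
\end{lemma}

\begin{proof}
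We first recall a standard observation. Suppose that under a law $\mu$ on pairs $(\omega_1,\omega_2)$, the conditional law of each $\omega_i$ given the other always dominates a fixed law $\alpha_i$. Then so does the marginal law of $\omega_i$, and for increasing $F$,
\[
    \mu(F)\ge\mu\Bigl(\sum_{\eta}F(\omega_1,\eta)\,\alpha_2(\eta)\Bigr)\ge(\alpha_1\otimes\alpha_2)(F).
\]
Thus $\mu\succeq\alpha_1\otimes\alpha_2$. The same holds with every inequality reversed.

We induct on the number of edges; with no edges there is nothing to prove. Adding vertices one at a time, we may assume that $W'=W\cup\{v\}$ with $v\notin W$. All conditional laws below come from Fact~\ref{fact:markov}.

\emph{Case 1: $v$ is not a leaf.} Split $T$ into two smaller subtrees $T_1,T_2$ that share only $v$, and put $W_i:=W\cap V(T_i)$. Under $\mu_T^{W'}$, the conditional law on $T_i$ is always $\alpha_i:=\mu_{T_i}^{W_i\cup\{v\}}$, so $\mu_T^{W'}=\alpha_1\otimes\alpha_2$. Under $\mu_T^W$, it is either $\alpha_i$ or $\mu_{T_i}^{W_i}$, and the latter dominates $\alpha_i$ by induction. Hence $\mu_T^W\succeq\alpha_1\otimes\alpha_2$.

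\emph{Case 2: $v$ is a leaf, with neighbor $u$.} Split $T$ into $T_1:=T-v$ and the edge $uv$. Under $\mu_T^W$, the two conditional laws are always $\alpha_1:=\mu_{T_1}^W$ and $\alpha_2:=\Ber(\widehat p)$, so $\mu_T^W=\alpha_1\otimes\alpha_2$. Under $\mu_T^{W'}$, the conditional law on $T_1$ is either $\alpha_1$ or $\mu_{T_1}^{W\cup\{u\}}$, and the latter is dominated by $\alpha_1$ by induction. The conditional law on $uv$ is either $\alpha_2$ or $\Ber(p)\preceq\alpha_2$. Hence $\mu_T^{W'}\preceq\alpha_1\otimes\alpha_2$.
\end{proof}

\section{Uniqueness of the wired DLR measure}\label{sec:unique}

\subsection{Convergence and uniqueness}

The following existence statement is classical~\cite[Theorem~10.82(c)]{Grimmett}. A self-contained proof is given in Section~\ref{subsec:existence}.

\begin{lemma}[Existence]\label{lem:existence}
There is a wired DLR measure $\mu^*$ on $\Tinf$.
\end{lemma}

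\begin{theorem}[Wired-DLR uniqueness]\label{thm:main}
Let $0<q<1$, $\Delta\ge3$ and $p\in(0,1)$. Then $\Tinf$ carries exactly one wired DLR measure $\mu^*$, and $\mu_n\to\mu^*$ locally.
\end{theorem}

\begin{proof}
Let $\nu$ be any wired DLR measure. By Lemma~\ref{lem:existence} and the uniqueness of local limits, it suffices to show that $\mu_n\to\nu$ locally.

The marginal of $\nu$ on $B_n$ is a mixture of measures $\mu_{B_n}^W$ with $W\subseteq\partial B_n$. Lemma~\ref{lem:monotone} therefore gives
\begin{equation}\label{eq:below}
    \mu_n\preceq\nu|_{B_n}.
\end{equation}
Fix a ball $T=B_h$ and an increasing function $F$ of its edges. For $n>h$, let $U_n(\omega)$ be the set of vertices of $T$ joined to $\partial B_n$ by an open path with no edge in $T$, and put
\[
    G_n(\omega):=\mu_T^{U_n(\omega)}(F).
\]
The set $U_n(\omega)$ depends only on the edges of $B_n$ and increases with $\omega$. By Lemma~\ref{lem:monotone}, $G_n$ is thus a \emph{decreasing} function of the edges of $B_n$. Also, since $\Tinf$ is locally finite, each $\omega$ satisfies $U_n(\omega)=W_T(\omega)$ for all large $n$. Consequently
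\[
    \nu(F)\;\ge\;\mu_n(F)\;=\;\mu_n(G_n)\;\ge\;\nu(G_n)
    \;\xrightarrow[n\to\infty]{}\;
    \nu\bigl(\mu_T^{W_T}(F)\bigr)\;=\;\nu(F).
\]
From left to right, we used~\eqref{eq:below}, Fact~\ref{fact:markov}, \eqref{eq:below} again, bounded convergence, and the DLR condition. Hence $\mu_n(F)\to\nu(F)$. The increasing functions $\prod_{e\in A}\omega(e)$, with $A$ finite, span all functions of finitely many edges, so $\mu_n\to\nu$ locally.
\end{proof}

\begin{remark}
Regularity of the tree entered only through Lemma~\ref{lem:existence}. The proof shows that every infinite locally finite tree has at most one wired DLR measure when $q<1$.
\end{remark}

\subsection{Construction of a wired DLR measure}\label{subsec:existence}

Formula~\eqref{eq:weight} suggests taking Bernoulli percolation and giving each infinite cluster the weight $1/q$. We do this one level at a time, and choose the percolation parameter to absorb the normalizing constants.

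Let $\theta(s)$ be the survival probability of a Galton--Watson process with offspring law $\operatorname{Bin}(d,s)$. It satisfies $1-\theta=(1-s\theta)^d$, and it is positive exactly when $ds>1$~\cite[Proposition~5.4]{LP}. In that case $\theta=1-t^d$, where $t=1-s\theta$ is the root in $[0,1)$ of $1+t+\dots+t^{d-1}=1/s$. It follows that $\theta$ is continuous, including at $s=1/d$. By the intermediate value theorem we may fix $s\in(0,1)$ such that
\begin{equation}\label{eq:s}
    \frac{sz}{1-s}=\lambda,
    \qquad\text{where}\quad
    z:=1-\theta(s)+\frac{\theta(s)}q\in[1,1/q].
\end{equation}

Let $P$ be $\Ber(s)$ bond percolation on $\Tinf$, and let $\mathcal T^v$ be the subtree formed by $v$ and its descendants. Set $g_v:=1/q$ if there is an infinite open path from $v$ inside $\mathcal T^v$, and $g_v:=1$ otherwise. Then $P(g_v)=z$ for $v\ne\rho$. Let $Q_v$ be the law on the edges of $\mathcal T^v$ that has density $g_v/P(g_v)$ with respect to $P$.

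\begin{proof}[Proof of Lemma~\ref{lem:existence}]
Call $v\ne\rho$ a \emph{top} if the edge to its parent is closed. Sample $\omega_0$ from $Q_\rho$. For $n\ge1$, obtain $\omega_n$ from $\omega_{n-1}$ by resampling $\mathcal T^v$ from $Q_v$, independently for each top $v\in\partial B_n$. Step $n$ changes no edge with an endpoint in a cluster that meets $B_{n-1}$. Therefore $\omega_n$ converges edgewise to some $\omega_\infty$, and
\begin{equation}\label{eq:frozen}
    \text{$\omega_n$ and $\omega_\infty$ have the same clusters meeting $B_n$.}
\end{equation}
Let $\nu_n$ be the law of $\omega_n$, and let $\mu^*$ be the law of $\omega_\infty$.

We claim that $\nu_n$ has density
\[
    M_n:=\frac{g_\rho}{P(g_\rho)}\prod_{\text{tops }v\in B_n}\frac{g_v}{z}
\]
with respect to $P$. This is true for $n=0$. Assume it for $n-1$, and fix the set $D$ of tops in $\partial B_n$. Then $M_{n-1}$ depends only on the edges outside the trees $\mathcal T^v$, $v\in D$. Given those edges, these trees thus carry independent $\Ber(s)$ percolations under $\nu_{n-1}$. Resampling them multiplies the density by $\prod_{v\in D}(g_v/z)$, which proves the claim.

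The tops in $B_n$ correspond to the closed edges of $B_n$. Together with $\rho$, they also correspond to the clusters meeting $B_n$, each cluster being represented by its vertex nearest to $\rho$. Hence
\[
    M_n(\omega)\propto z^{|\omega_{B_n}|}\,q^{-N_n(\omega)},
\]
where $N_n$ is the number of infinite clusters meeting $B_n$. Let $T$ be a subtree of $B_n$. The difference $N_n(\omega)-k_{W_T}(\omega_T)$ counts the infinite clusters that meet $B_n$ but not $T$, so it does not depend on $\omega_T$. Under $\nu_n$, the conditional law of $\omega_T$ given the other edges is therefore proportional to
\[
    \Bigl(\frac{sz}{1-s}\Bigr)^{|\omega_T|}q^{-k_{W_T}(\omega_T)}.
\]
By~\eqref{eq:s} and~\eqref{eq:weight}, this law is $\mu_T^{W_T}$.

Finally, let $T$ be any finite subtree, $F$ a function of $\omega_T$, and $H$ a function of finitely many edges outside $T$. Choose $n$ so that $B_n$ contains $T$ and these edges. We have just shown that
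\[
    \nu_n(FH)=\nu_n\bigl(\mu_T^{W_T}(F)\,H\bigr).
\]
The clusters meeting $B_n$ determine $F$, $H$ and $W_T$. By~\eqref{eq:frozen}, the same identity holds for $\mu^*$. As $H$ is arbitrary, $\mu^*$ satisfies Definition~\ref{def:dlr}.
\end{proof}

The phase diagram can be read off from the construction.

\begin{corollary}[Phase diagram]\label{cor:phase}
If $p\le\pc$, then $\mu^*$ is $\Ber(\widehat p)$ bond percolation. If $p>\pc$, then $\mu^*(\rho\leftrightarrow\infty)>0$.
\end{corollary}

\begin{proof}
If $ds\le1$, then $z=1$, so $s=\widehat p$ by~\eqref{eq:s} and $p\le\pc$. Every $M_n$ equals $1$ almost surely, so $\mu^*=P$. If $ds>1$, then $z\ge1$ gives $\widehat p\ge s$, so $p>\pc$. In this case~\eqref{eq:frozen} gives $\mu^*(\rho\leftrightarrow\infty)=Q_\rho(\rho\leftrightarrow\infty)>0$.
\end{proof}

\section{Negative dependence between branches}\label{sec:negative}

Lemma~\ref{lem:monotone} also yields the second main result of Park~\cite[Theorem~6.4 and Corollary~6.5]{Park}.

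\begin{proposition}\label{prop:negative}
Let a finite tree $T$ be the union of subtrees $T_1,T_2$ that share only the vertex $x$, and let $W\subseteq V(T)\setminus\{x\}$. If $F_i$ is an increasing function of $\omega_{T_i}$ for $i=1,2$, then $\Cov_{\mu_T^W}(F_1,F_2)\le0$. The same holds under $\mu^*$ for increasing functions of finitely many edges supported on disjoint families of branches at a vertex, with equality when $p\le\pc$.
\end{proposition}

\begin{proof}
Put $W_i:=W\cap V(T_i)$ and $\alpha_i:=\mu_{T_i}^{W_i}$, and let $C_i$ be the indicator that $x$ is joined to $W_i$ by an open path in $T_i$. By~\eqref{eq:weight},
\[
    \mu_{T_i}^{W_i\cup\{x\}}\propto\bigl(1-(1-q)C_i\bigr)\,\alpha_i,
    \qquad
    \mu_T^W\propto\bigl(1-(1-q)C_1C_2\bigr)\,\alpha_1\otimes\alpha_2.
\]
Subtract constants so that $\alpha_i(F_i)=0$. The first formula and Lemma~\ref{lem:monotone} give $\alpha_i(F_iC_i)\ge0$. The second formula then shows that $\mu_T^W(F_1F_2)$, $\mu_T^W(F_1)$ and $\mu_T^W(F_2)$ are all nonpositive, so the covariance is nonpositive. For $\mu^*$, apply this to $\mu_n$ and let $n\to\infty$. Equality for $p\le\pc$ follows from Corollary~\ref{cor:phase}.
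\end{proof}

\begin{remark}
The CNA+ property in~\cite[Proposition~6.1]{Park} says that the vector $C$ of connection indicators of the branches at $x$ stays negatively associated under positive external fields, pinnings and projections. For wired trees it can be checked directly. The branches are independent under $\mu_T^{W\cup\{x\}}$, and $\mu_T^W\propto q^{\one\{C=0\}}\mu_T^{W\cup\{x\}}$. Thus the law of $C$ comes from a product law $\pi$ by multiplying the atom at $0$ by $q$ and dividing by some $Z\le1$. Let $f,g$ be increasing functions of disjoint sets of coordinates, normalized to vanish at $0$. Their covariance is $\pi(f)\pi(g)(Z^{-1}-Z^{-2})\le0$. Fields and pinnings produce either a law of the same form or a product law, and projections preserve negative association.
\end{remark}

\end{document}
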